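\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}
\title[Universality for infinite combinations of $L$-functions]{Universality for infinite combinations of $L$-functions and Epstein zeta-functions of odd rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11M41, 11E45}
\keywords{joint universality, Epstein zeta-function, singular series, Linnik--Ibragimov conjecture}

\begin{abstract}
We prove that the Epstein zeta-function of every positive definite integral quadratic form in an odd number $k\geq 3$ of variables is strongly universal on compact sets of width less than $1/8$ and arbitrary height in the strip $(k-1)/2<\Re(s)<k/2$, away from finitely many vertical lines. For sums of squares no line is excluded, and the Generalized Riemann Hypothesis gives the whole strip. These functions are infinite combinations of Dirichlet $L$-functions. We also show that all primitive Dirichlet $L$-functions are jointly universal at once, and we decide which Dirichlet series with coefficients that are limit-periodic at a power rate are locally strongly universal. The proofs use the recently established zero-free half-plane $\Re(s)>7/8$.
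\end{abstract}

\maketitle

\section{Introduction}

The theory of universality begins with Voronin's theorem \cite{V} of 1975. Write $s=\sigma+it$. For a compact set $K\subset\mathbb{C}$ let $\|\cdot\|_K$ be the supremum norm, and let $\A(K)$ be the space of functions continuous on $K$ and analytic in its interior. If $K$ lies in the strip $1/2<\sigma<1$ and has connected complement, and $f\in\A(K)$ has no zeros, then $F=\zeta$ satisfies
\begin{equation}\label{eq:univ}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\left\{\tau\in[0,T]:\|F(s+i\tau)-f(s)\|_K<\varepsilon\right\}>0
\end{equation}
for every $\varepsilon>0$. A function $F$ is \emph{strongly universal on $K$} if \eqref{eq:univ} holds for all $f\in\A(K)$, with or without zeros. Linnik and Ibragimov conjectured that every reasonable Dirichlet series which continues beyond its half-plane of absolute convergence is universal in some region (see \cite{M,St}).

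For ordinary Dirichlet series without Euler product, the classical route to \eqref{eq:univ} is joint universality. By work of Voronin, Gonek and Bagchi, finitely many Dirichlet $L$-functions with inequivalent characters approximate prescribed zero-free functions simultaneously. This gives access to their linear combinations, and so to Dirichlet series with periodic coefficients \cite{Ka,SW}. Pa\'nkowski \cite{P} showed that inequivalence is not needed if the $L$-functions are moved along different shifts $\alpha_j\tau^{a_j}\log^{b_j}\tau$, and he recently settled the case of linear shifts of $\zeta$ \cite{P2}. All these theorems concern a finite collection of $L$-functions.

Many classical Dirichlet series, however, are \emph{infinite} combinations of $L$-functions. The basic example is the Epstein zeta-function
\[
\zeta(s;Q)=\sum_{x\in\mathbb{Z}^k\setminus\{0\}}Q(x)^{-s}\qquad(\sigma>k/2)
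\]
of a positive definite quadratic form $Q$ with integer coefficients. For even $k$ it is built from finitely many $L$-functions, and joint universality applies; see \cite[pp.~279--284]{KV} for $k=2$ and \cite{NP} for higher even rank. For odd $k\geq3$ infinitely many quadratic characters are involved. Andersson and S\"odergren \cite{AS} proved strong universality for almost all real forms of any rank, and pointed out that the problem for an individual form is open in general. To our knowledge, this has included the sum of three squares.

One cannot simply let the number of characters grow in the finite theorem. The characters left out contribute little only on average over $\tau$, and the set of shifts supplied by the finite theorem may be far too sparse for such an average to help. Moreover, the infinite family is dependent, in the sense that on any finite set of primes each character agrees with infinitely many others.

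The purpose of this paper is to overcome this difficulty. Let $\Theta$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions, so that the Generalized Riemann Hypothesis (GRH) reads $\Theta=1/2$. We use the quasi-Riemann hypothesis
\begin{equation}\label{eq:QRH}
\Theta\leq 7/8,
\end{equation}
proved in the preprint \cite[Theorem 1.1]{O}; see also \cite{L}. The \emph{width} of a compact set is the diameter of its projection to the real axis. We call the set \emph{$\ell$-thin} if finitely many vertical lines that do not meet it cut it into pieces of width less than $\ell$.

\begin{theorem}\label{thm:Epstein}
Let $Q$ be a positive definite quadratic form with integer coefficients in an odd number $k\geq3$ of variables. There is a finite union $\Sigma_Q$ of vertical lines, empty for $Q=x_1^2+\cdots+x_k^2$, such that $\zeta(s;Q)$ is strongly universal on every $\frac18$-thin compact set
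\[
K\subset\{s\in\mathbb{C}:(k-1)/2<\sigma<k/2\}\setminus\Sigma_Q
\]
with connected complement. If $k\geq5$, or if $Q$ is the sum of three squares, then $\frac18$ can be replaced by $1-\Theta$, so that under GRH no thinness is required.
\end{theorem}

The height of $K$ is unrestricted, and $K$ can fill any rectangle in the strip up to a set of arbitrarily small area. By Rouch\'e's theorem, for every $c\in\mathbb{C}$ the equation $\zeta(s;Q)=c$ has $\gg T$ solutions with $0<t<T$ in every substrip of $(k-1)/2<\sigma<k/2$. We are not able to remove the thinness condition unconditionally.

The theorem is an instance of a general fact about singular series. Let $F(s)=\sum a(n)n^{-s}$ and $e(x)=\exp(2\pi ix)$. We call $a$ \emph{limit-periodic at a power rate} if there are $g\colon\mathbb{Q}/\mathbb{Z}\to\mathbb{C}$ and $0<\nu\leq1$ such that, for $1\leq R\leq x^{\nu}$,
\begin{equation}\label{eq:LP}
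\sum_{n\leq x}|a(n)-a^R(n)|^2\ll xR^{-\nu},\qquad a^R(n)=\sum_{q\leq R}\ \sumstar_{h\bmod q}g\Big(\frac hq\Big)e\Big(\frac{hn}{q}\Big).
\end{equation}
Here the star means $(h,q)=1$. A primitive character $\psi$ of conductor $q_\psi$ \emph{occurs} in $a$ if $\sum^*_{h\bmod q}g(h/q)\psi(h)\ne0$ for some multiple $q$ of $q_\psi$. The trivial character counts as primitive.

Let $\sigma_F$ be the infimum of the numbers $\sigma^*\geq1/2$ with the following properties: $F$ continues analytically to $\sigma>\sigma^*$ apart from a possible simple pole at $1$, has polynomial growth there, and satisfies $\int_{1\leq|t|\leq T}|F(\sigma+it)|^2dt\ll_\sigma T$ for each $\sigma>\sigma^*$.

\begin{theorem}\label{thm:LP}
Let $a$ be limit-periodic at a power rate. Then $\sigma_F<1$, and exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item $F(s)=P(s)L(s,\psi)+B(s)$, where $\psi$ is primitive and the Dirichlet series $P$, $B$ converge absolutely in a half-plane $\sigma>1-\delta$ with $\delta>0$.
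\item Every point of the strip $\sigma_F<\sigma<1$ is the centre of a closed disc on which $F$ is strongly universal.
\end{enumerate}
Case {\rm(ii)} holds if and only if at least two primitive characters occur in $a$.
\end{theorem}

For example, let $d\geq3$ and $k>2^d$, and let $n^{k/d-1}a(n)$ be the number of representations of $n$ as a sum of $k$ positive $d$-th powers. The asymptotic formula in Waring's problem \cite[Chapter 2]{Va} gives \eqref{eq:LP} with $g(0)\neq0$. For a prime $p\equiv1\pmod{2d}$ the sum $\sum_{x\bmod p}e(x^d/p)$ is a totally real number of degree $d$, so its $k$-th power is irrational and $g(h/p)$ is not constant in $h$. Hence (ii) holds.

Behind both theorems is the possibility of controlling all characters simultaneously.

\begin{theorem}\label{thm:all}
Let $K$ be a compact subset of the strip $1/2<\sigma<1$ with connected complement and width less than $1-\Theta$. For every primitive character $\chi$ let $f_\chi\in\A(K)$ be zero-free, and assume that $\sum_\chi q_\chi^{-3}\|f_\chi\|_K<\infty$. Then, for every $\varepsilon>0$, the set of $\tau>0$ with
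\[
\sum_\chi q_\chi^{-3}\,\|L(s+i\tau,\chi)-f_\chi(s)\|_K<\varepsilon
\]
has positive lower density.
\end{theorem}

The continuous joint universality theorem of \cite{P} also carries over to our functions, which may again be equal or otherwise dependent.

\begin{corollary}\label{cor:shifts}
For $1\leq j\leq m$ let $F_j$ and $K_j$ be a function and a set as in Theorem \ref{thm:Epstein} or Theorem \ref{thm:LP}{\rm(ii)}, and let $f_j\in\A(K_j)$. Let $\gamma_j(\tau)=\alpha_j\tau^{a_j}\log^{b_j}\tau$ with real $\alpha_j\neq0$, $a_j>0$ and $b_j$, the pairs $(a_j,b_j)$ being distinct. Then, for every $\varepsilon>0$, the set of $\tau\geq2$ with
$\max_j\|F_j(s+i\gamma_j(\tau))-f_j(s)\|_{K_j}<\varepsilon$ has positive lower density.
\end{corollary}

We work in Bagchi's probabilistic framework \cite{B}. In place of the usual rearrangement argument, we give the random values at the primes a small, smoothly varying bias in the direction of the characters to be controlled. The zero-free half-plane guarantees that any other $L$-function, of conductor $q$, then grows in mean square by at most a tiny power of $q$. Approximating a target by an integral and then discretizing it over the primes is an idea found in the work of Good \cite{G} and Andersson \cite{A}. The use of two $L$-functions to reach targets with zeros is familiar from the Hurwitz zeta-function with rational parameter.

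\section{Approximation by biased random products}

The proofs have two parts. In this section we find the functions that a random twist of $F$ can approximate. In the next one we pass to vertical shifts. Throughout, $\epsilon$ denotes an arbitrarily small positive exponent.

Let $\xi$ be the completely multiplicative function whose values $\xi(p)$ are independent and uniformly distributed on the unit circle. Call a sequence $a$ \emph{moderate} if $\sum_{n\leq x}|a(n)|^2\ll x^{1+\epsilon}$. Dirichlet convolutions of moderate sequences are moderate. The $\xi(n)$ are orthonormal, so by the Rademacher--Menshov theorem the series
\[
F(s,\xi)=\sum_{n\geq1}a(n)\xi(n)n^{-s}
\]
converges almost surely in $\sigma>1/2$ when $a$ is moderate. By analytic continuation, twisting respects products there, and $L(s,\chi\xi)=\sum\chi(n)\xi(n)n^{-s}$ is almost surely the zero-free limit of
\[
L_y(s,\chi\xi)=\prod_{p\leq y}\left(1-\chi(p)\xi(p)p^{-s}\right)^{-1}.
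\]
We write $\Supp(F,K)$ for the support of the law of $F(\cdot,\xi)$ in $C(K)$. It is a closed set.

For a character $\chi$ modulo $q$ put $G(n,\chi)=\sum^*_{h\bmod q}\overline\chi(h)e(hn/q)$. For primitive $\psi$ let $\g_\psi=G(1,\psi)$, so that $|\g_\psi|=q_\psi^{1/2}$, and let $\psi_r$ be the character modulo $q_\psi r$ induced by $\psi$. Detecting the condition $(h,r)=1$ by the M\"obius function gives the classical formula
\begin{equation}\label{eq:Gauss}
G(n,\psi_r)=\g_\psi\sum_{d\mid(n,r)}d\,\mu(r/d)\overline\psi(r/d)\,\psi(n/d).
\end{equation}

Let $\Psi$ be a finite set of primitive characters, $0<\beta\leq1/2$ and $\kappa\geq0$. We say that $F$ is of \emph{type} $(\Psi,\beta,\kappa)$ if its coefficients are moderate and
\[
a=\sum_{\psi\in\Psi}c_\psi*\psi+\rho,
\]
where the following two conditions hold.
\begin{enumerate}[(a)]
\item $\sum_{n\leq x}|c_\psi(n)|^2\ll x^{1-2\beta+\epsilon}$ for each $\psi\in\Psi$.
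\item There is a constant $A$ such that for every $x\geq1$ we can write
\[
\rho(n)=\sum_{q\leq x^A}\sum_{\chi\bmod q}w_x(\chi)G(n,\chi)+b_x(n)\qquad(n\leq x),
\]
with $w_x(\chi)=0$ whenever $\chi$ is induced by a member of $\Psi$, and
\[
\sum_{q\leq x^A}q^{1/2}\sum_{\chi\bmod q}|w_x(\chi)|\ll x^{\kappa+\epsilon},\qquad\sum_{n\leq x}|b_x(n)|^2\ll x^{1-2\beta+\epsilon}.
\]
\end{enumerate}
We denote the Dirichlet series of $c_\psi$ and $\rho$ by $P_\psi$ and $B$.

\begin{proposition}\label{prop:support}
Let $F$ be of type $(\{\psi,\psi'\},\beta,\kappa)$ with $\psi\neq\psi'$, and suppose that $\ell=\min(\beta,1-\Theta-\kappa)>0$. Let $K$ be a compact subset of the strip $1/2+\kappa<\sigma<1$ with connected complement, and let $\mathcal{E}$ be the event that $P_\psi(s,\xi)P_{\psi'}(s,\xi)$ has no zero on $K$. Then $\A(K)\subset\Supp(F,K)$ in each of the following cases:
\begin{enumerate}[\rm(1)]
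\item $K$ has width less than $\ell$ and $\mathcal{E}$ has positive probability;
\item $K$ is $\ell$-thin and $\mathcal{E}$ has probability one.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first one constructs the bias.

\begin{lemma}\label{lem:bias}
Let $1/2<\sigma_0<\sigma_2<1$ with $\sigma_2-\sigma_0<1-\Theta$. Let $K\subset\{\sigma_0<\sigma<\sigma_2\}$ and $K'\subset\{\sigma>\sigma_2\}$ be compact, let $\Psi$ be a finite set of primitive characters, and let $u_\psi$, $\psi\in\Psi$, be polynomials. For every small $\eta>0$ there is a random completely multiplicative function $\omega=\omega_\eta$ of modulus one, with $\omega(p)$ a function of $\xi(p)$, such that:
\begin{enumerate}[\rm(i)]
\item the law of $\omega$ is absolutely continuous with respect to that of $\xi$;
\item $|\omega(p)-\xi(p)|\ll\eta\,p^{\sigma_2-1}\log p$;
\item for $\psi\in\Psi$, as $\eta\to0$, the quotient $L(s,\psi\omega)/L(s,\psi\xi)$ tends in probability to $e^{u_\psi}$ in $C(K)$ and to $1$ in $C(K')$;
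\item for all primitive $\chi\notin\Psi$, real $t$ and $y\geq y_0(\eta)$,
\[
\E|L_y(\sigma_0+it,\chi\omega)|^2\ll\big(q_\chi(|t|+2)\big)^{C\eta}.
\]
\end{enumerate}
The constant $C$ and the implied constants depend only on $\sigma_0$, $\sigma_2$ and $\Psi$.
\end{lemma}

\begin{proof}
We may assume that $K$ is a rectangle. The map $v\mapsto1/v$ sends $K$ and $\{\Re v\geq\sigma_2\}\cup\{\infty\}$ to two disjoint closed Jordan domains. By Runge's theorem there is a polynomial in $1/v$ that is arbitrarily close to $v^2u_\psi(v)$ on the first set and to $0$ on the second. Dividing by $v^2$, we obtain a polynomial $Y_\psi(v)$ in $1/v$ with
\begin{equation}\label{eq:Runge}
\|Y_\psi-u_\psi\|_K\leq\eta,\qquad|Y_\psi(v)|\leq\eta|v|^{-2}\quad(\Re v\geq\sigma_2).
\end{equation}
Define
\[
z_p=\frac{\log p}{p}\sum_{\psi\in\Psi}\frac{\overline\psi(p)}{2\pi i}\int_{(\sigma_2)}Y_\psi(v)p^v\,dv.
\]
By \eqref{eq:Runge} we have $z_p\ll\eta p^{\sigma_2-1}\log p$, so $|z_p|\leq1/2$ for small $\eta$. Each integral is also a polynomial in $\log p$, by the residue theorem. Hence $\sum|z_p|^2<\infty$, and
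\[
H(s,\chi)=\sum_pz_p\chi(p)p^{-s}
\]
converges absolutely for $\sigma>0$. We claim that, for all primitive $\chi$ and $\sigma\geq\sigma_0$,
\begin{equation}\label{eq:H}
H(s,\chi)=Y_\chi(s)+O\big(\eta\log(q_\chi(|t|+2))\big),
\end{equation}
where $Y_\chi=0$ if $\chi\notin\Psi$.

For a character $\lambda$ modulo $m$, let $\delta_\lambda$ be $1$ if $\lambda$ is principal and $0$ otherwise. The function
\[
\Pi(z,\lambda)=\sum_p\frac{\lambda(p)\log p}{p^z}-\frac{\delta_\lambda}{z-1}
\]
continues analytically to $\Re z>\Theta$, and it is $O_\epsilon(\log(m(|\Im z|+2)))$ for $\Re z\geq\Theta+\epsilon$. Indeed, by the partial fraction formula for $L'/L$ \cite[Chapters 15 and 16]{D}, it equals $-\sum(z-\varrho)^{-1}$ up to an error of that size. The sum runs over the $O(\log(m(|\Im z|+2)))$ non-trivial zeros with $|\Im(z-\varrho)|<1$, and each term has modulus at most $1/\epsilon$.

The character $\chi\overline\psi$ is principal only if $\chi=\psi$. For $\sigma>\sigma_2$ we may interchange summation and integration, and $\frac1{2\pi i}\int_{(\sigma_2)}Y_\psi(v)(s-v)^{-1}dv=Y_\psi(s)$. Thus
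\[
H(s,\chi)=Y_\chi(s)+\sum_{\psi\in\Psi}\frac1{2\pi i}\int_{(\sigma_2)}Y_\psi(v)\,\Pi(s+1-v,\chi\overline\psi)\,dv.
\]
Both sides are analytic for $\sigma>\sigma_2-1+\Theta$, so the identity persists there. As $\sigma_0>\sigma_2-1+\Theta$, the claim follows from \eqref{eq:Runge}.

Now put
\[
\omega(p)=\frac{\xi(p)+z_p}{1+\overline{z_p}\,\xi(p)}.
\]
Then $|\omega(p)|=1$ and $|\omega(p)-\xi(p)|\leq4|z_p|$, which gives (ii). The density of $\omega(p)$ is the Poisson kernel at $z_p$, so $\E\,\omega(p)=z_p$. The square of its $L^2$-norm is $(1+|z_p|^2)/(1-|z_p|^2)$, and the product of these numbers converges. Hence the product of the densities converges in $L^2$, and (i) follows. This is a case of Kakutani's theorem.

By (i), the Euler product is almost surely valid for $\omega$ as well. For $\psi\in\Psi$ and $\sigma\geq\sigma_0$ we get
\[
\log\frac{L(s,\psi\omega)}{L(s,\psi\xi)}=H(s,\psi)+\sum_p\big(\omega(p)-\xi(p)-z_p\big)\frac{\psi(p)}{p^s}+O(\eta).
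\]
The last series has independent centred terms of size $O(\eta p^{-\sigma})$, so its second moment is $O(\eta^2)$. By Cauchy's formula it tends to $0$ in probability in $C(K\cup K')$. Now (iii) follows from \eqref{eq:Runge} and \eqref{eq:H}.

Finally, $|1-X|^{-2}=1+2\Re X+O(|X|^2)$ for $|X|\leq2^{-1/2}$. By independence, for $\sigma=\sigma_0$,
\[
\E|L_y(s,\chi\omega)|^2\ll\exp\Big(2\Re\sum_{p\leq y}z_p\chi(p)p^{-s}\Big).
\]
Choose $y_0$ with $\sum_{p>y_0}|z_p|p^{-1/2}\leq1$. Then (iv) follows from \eqref{eq:H}.
\end{proof}

Fix a smooth non-increasing function $U$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $V(x)=U(x)-U(2x)$. For a sequence $b$ and $N=1,2,4,\ldots$ put
\[
S_N(b;s,\omega)=\sum_nb(n)\omega(n)n^{-s}V(n/N).
\]
Wherever $\sum b(n)\omega(n)n^{-s}$ converges, its sum is $\sum_NS_N(b;s,\omega)$.

\begin{lemma}\label{lem:dyadic}
Let $\omega$ be as in Lemma \ref{lem:bias}, and let $s$ range over a fixed compact set. Uniformly for small $\eta$, every sequence $b$ satisfies
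\begin{equation}\label{eq:L2}
\E|S_N(b;s,\omega)|\ll N^{\sigma_2-1/2-\sigma+\epsilon}\Big(\sum_{n\leq2N}|b(n)|^2\Big)^{1/2},
\end{equation}
and every character $\chi$ modulo $q$ that is not induced by a member of $\Psi$ satisfies
\begin{equation}\label{eq:char}
\E|S_N(G(\cdot,\chi);s,\omega)|\ll q^{1/2+C\eta}N^{\sigma_0-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega=\lambda*\xi$, where $\lambda$ is multiplicative and $\lambda(p^j)=\omega(p)^{j-1}(\omega(p)-\xi(p))$. For small $\eta$, Lemma \ref{lem:bias}(ii) gives the deterministic bound
\[
|\lambda(d)|\leq m(d):=\prod_{p\mid d}p^{\sigma_2-1}\log p.
\]
The Euler product shows that $\sum m(d)^2d^{1-2\sigma_2-\epsilon}$ converges, so $\sum_{d\leq x}m(d)^2\ll x^{2\sigma_2-1+\epsilon}$. By the orthonormality of the $\xi(n)$,
\begin{align*}
\E|S_N(b;s,\omega)|&\leq\sum_{d\leq2N}m(d)\,\E\Big|\sum_n\frac{b(dn)\xi(n)}{(dn)^{s}}V\Big(\frac{dn}N\Big)\Big|\\
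&\ll N^{-\sigma}\sum_{d\leq2N}m(d)\Big(\sum_{n\leq2N/d}|b(dn)|^2\Big)^{1/2}.
\end{align*}
The Cauchy--Schwarz inequality and the divisor bound give \eqref{eq:L2}.

Next let $\chi=\psi_r$ with $\psi\notin\Psi$, let $\widetilde V$ be the Mellin transform of $V$, and take $y\geq\max(2N,y_0)$. By \eqref{eq:Gauss}, the sum $S_N(G(\cdot,\chi);s,\omega)$ equals
\[
\frac{\g_\psi}{2\pi i}\int_{(\sigma_0)}\widetilde V(v-s)N^{v-s}L_y(v,\psi\omega)\sum_{d\mid r}\mu(r/d)\overline\psi(r/d)\omega(d)d^{1-v}\,dv.
\]
The sum over $d$ is $O(r^{1/2})$ because $\sigma_0>1/2$, and $\widetilde V$ decays rapidly on vertical lines. Hence \eqref{eq:char} follows from Lemma \ref{lem:bias}(iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Suppose first that $K$ has width less than $\ell$, and let $K'$ be a compact set, possibly empty, lying strictly to the right of $K$. Choose $1/2+\kappa<\sigma_1<\sigma_2<1$ with $\sigma_2-\sigma_1<\ell$, $K\subset\{\sigma_1<\sigma<\sigma_2\}$ and $K'\subset\{\sigma>\sigma_2\}$. By the definition of $\ell$ there is $\sigma_0$ with
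\[
\max(1/2,\ \sigma_2-1+\Theta)<\sigma_0<\sigma_1-\kappa.
\]
Take polynomials $u_\psi,u_{\psi'}$ and let $\omega$ be given by Lemma \ref{lem:bias}. Condition (b) with $x=2N$ and Lemma \ref{lem:dyadic} show that
\[
\E|S_N(\rho;s,\omega)|\ll N^{\kappa+AC\eta+\sigma_0-\sigma_1+\epsilon}+N^{\sigma_2-\beta-\sigma_1+\epsilon}\ll N^{-\delta}
\]
in a neighbourhood of $K\cup K'$. Here $\delta>0$ and the implied constant are independent of $\eta$, if $\eta$ is small. By (a) and \eqref{eq:L2} the same bound holds for $c_\psi$ and $c_{\psi'}$. By Cauchy's formula it also holds for the expectations of the norms in $C(K\cup K')$.

For each fixed $N$, Lemma \ref{lem:bias}(ii) shows that $S_N(\cdot\,;s,\omega)\to S_N(\cdot\,;s,\xi)$ uniformly as $\eta\to0$. Summing over $N$ by dominated convergence, we find that the twists of $B$, $P_\psi$, $P_{\psi'}$ by $\omega$ tend in probability, in $C(K\cup K')$, to their twists by $\xi$. By Lemma \ref{lem:bias}(iii), $F(s,\omega)$ therefore tends in probability to the function
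\begin{equation}\label{eq:limit}
\begin{cases}
B(s,\xi)+P_\psi(s,\xi)f_1(s)+P_{\psi'}(s,\xi)f_2(s)&\text{on }K,\\
F(s,\xi)&\text{on }K',
\end{cases}
\end{equation}
where $f_1=e^{u_\psi}L(\cdot,\psi\xi)$ and $f_2=e^{u_{\psi'}}L(\cdot,\psi'\xi)$.

By Lemma \ref{lem:bias}(i), $F(\cdot,\omega)$ lies almost surely in the closed set $\Supp(F,K\cup K')$. Hence so does \eqref{eq:limit}. Outside a single null set this holds for all polynomials with coefficients in $\mathbb{Q}(i)$. By Mergelyan's theorem their exponentials are dense among the zero-free elements of $\A(K)$. Consequently, for almost every $\xi$, the function \eqref{eq:limit} belongs to $\Supp(F,K\cup K')$ for \emph{all} zero-free $f_1,f_2\in\A(K)$.

Fix such a $\xi$ in $\mathcal{E}$. Given $f\in\A(K)$, take a constant $M>\|f-B(\cdot,\xi)\|_K$ and put
\[
f_1=\frac{M}{P_\psi(\cdot,\xi)},\qquad f_2=\frac{f-B(\cdot,\xi)-M}{P_{\psi'}(\cdot,\xi)}.
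\]
These functions are zero-free, and \eqref{eq:limit} equals $f$ on $K$. With $K'=\emptyset$ this proves case (1).

In case (2), let $K_1,\ldots,K_m$ be the pieces of $K$ from right to left, and let $f\in\A(K)$. Suppose that $f\in\Supp(F,K')$ for $K'=K_1\cup\cdots\cup K_{j-1}$. For any $\varepsilon>0$ the event $\|F(\cdot,\xi)-f\|_{K'}<\varepsilon$ has positive probability. We can therefore apply the above argument to $K_j$ with a $\xi$ from this event. Thus $\Supp(F,K_j\cup K')$ contains a function within $\varepsilon$ of $f$, and so it contains $f$. Induction on $j$ completes the proof.
\end{proof}

\section{Passage to vertical shifts}

The link between random twists and shifts is provided by the second moment. The next lemma is Bagchi's limit theorem \cite{B} along the shifts of \cite{P}.

\begin{lemma}\label{lem:limit}
Let $F_1,\ldots,F_m$ have moderate coefficients, let $K_j\subset\{\sigma_{F_j}<\sigma<1\}$ be compact, and let $\gamma_j$ be as in Corollary \ref{cor:shifts}. If $\tau$ is uniformly distributed on $[2,T]$, then, as $T\to\infty$, the tuple $(F_j(s+i\gamma_j(\tau)))_j$ converges in law in $\prod_jC(K_j)$ to $(F_j(s,\xi_j))_j$, where the $\xi_j$ are independent copies of $\xi$. The same holds if each $F_j$ is a finite tuple of such series.
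\end{lemma}

\begin{proof}
Let $F=F_j$, $K=K_j$ and $F^X(s)=\sum a(n)n^{-s}U(n/X)$. Fix $\sigma'$ with $\sigma_F<\sigma'<\min_K\sigma$. We write $F^X$ as a Mellin integral and move the contour past the poles of $\widetilde U$ and $F$. This gives, for some $\delta>0$,
\[
\|(F-F^X)(s+i\tau)\|_K\ll X^{-\delta}\int_{-\infty}^\infty\frac{|F(\sigma'+i\tau+iy)|}{(1+|y|)^3}\,dy+\frac{X}{(1+|\tau|)^2}.
\]
Hence the mean of the left side over $|\tau|\leq T$ has upper limit $O(X^{-\delta})$. On $[T,2T]$ we have $|\gamma_j'|\asymp|\gamma_j(2T)|/T$. A change of variable and a dyadic summation give the same bound with $\gamma_j(\tau)$ in place of $\tau$. Also $\E\|F(\cdot,\xi)-F^X(\cdot,\xi)\|_K\to0$ as $X\to\infty$. By \cite[Theorem 3.2]{Bi} it therefore suffices to prove the lemma for Dirichlet polynomials.

By Weyl's criterion we must show that $\int_2^Te^{i\phi(\tau)}d\tau=o(T)$ whenever $\phi=\sum_j\gamma_j\log r_j$ with positive rationals $r_j$, not all equal to $1$. Since the pairs $(a_j,b_j)$ are distinct, $\phi'$ is eventually monotonic and $\tau|\phi'(\tau)|\to\infty$. The first derivative test on dyadic intervals gives the claim.
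\end{proof}

By the portmanteau theorem, \eqref{eq:univ} follows for every $f\in\Supp(F,K)$ when $K\subset\{\sigma_F<\sigma<1\}$. Conversely, if \eqref{eq:univ} holds for all $\varepsilon>0$, then $f\in\Supp(F,K)$. The support of a product measure is the product of the supports, so Corollary \ref{cor:shifts} follows from Theorems \ref{thm:Epstein} and \ref{thm:LP}.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\mathcal{B}$ be the Banach space of sequences $(f_\chi)$ in $C(K)$ with norm $\sum q_\chi^{-3}\|f_\chi\|_K$. For $q=q_\chi$ we have $L(s,\chi)=q^{-s}\sum_{h\leq q}\chi(h)\zeta(s,h/q)$. The mean square of $\zeta(s,\alpha)-\alpha^{-s}$ on vertical lines is bounded uniformly for $0<\alpha\leq1$ and $\sigma$ in a compact subset of $(1/2,1)$. Hence
\[
\frac1T\int_2^T\|L(s+i\tau,\chi)\|_K\,d\tau\ll q_\chi^{1/2}
\]
uniformly in $\chi$ and $T$. Moreover $\E\|L(\cdot,\chi\xi)\|_K\ll1$ and $\sum_\chi q_\chi^{-5/2}<\infty$. Together with Lemma \ref{lem:limit}, this shows that $(L(s+i\tau,\chi))_\chi$ converges in law in $\mathcal{B}$ to $(L(s,\chi\xi))_\chi$.

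Apply Lemma \ref{lem:bias} to $K$, a finite set $\Psi$ and polynomials $u_\psi$. For primitive $\chi\notin\Psi$, \eqref{eq:char} gives $\E|S_N(\chi;s,\omega)|\ll q_\chi^{C\eta}N^{\sigma_0-\sigma}$. As in the proof of Proposition \ref{prop:support}, it follows that $\E\|L(\cdot,\chi\omega)-L(\cdot,\chi\xi)\|_K$ tends to $0$ with $\eta$. This expectation is also $O(q_\chi^{1/2})$ uniformly for small $\eta$. So $(L(\cdot,\chi\omega))_\chi$ converges in probability in $\mathcal{B}$ to the sequence $(L(\cdot,\chi\xi))_\chi$ with the entries $\psi\in\Psi$ multiplied by $e^{u_\psi}$.

For almost every $\xi$, all these sequences belong to the support of the limit law, for all $\Psi$ and all $u_\psi$ over $\mathbb{Q}(i)$. Fix such a $\xi$. By Mergelyan's theorem the support contains the sequence with entries $f_\chi$ for $\chi\in\Psi$ and $L(\cdot,\chi\xi)$ otherwise. Letting $\Psi$ exhaust the primitive characters, we see that it contains $(f_\chi)$. The portmanteau theorem completes the proof.
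\end{proof}

For the two remaining theorems we expand $g$ in characters. Put
\[
w(\chi)=\frac1{\varphi(q)}\sumstar_{h\bmod q}g(h/q)\chi(h)\qquad(\chi\bmod q),
\]
so that $a^R(n)=\sum_{q\leq R}\sum_{\chi\bmod q}w(\chi)G(n,\chi)$. By \eqref{eq:Gauss}, the characters induced by a primitive $\psi$ contribute $c_\psi^R*\psi$ to $a^R$, where
\begin{equation}\label{eq:c}
c_\psi^R(d)=\g_\psi\,d\sum_{m\leq R/(q_\psi d)}\mu(m)\overline\psi(m)w(\psi_{dm}).
\end{equation}
In both proofs we take $c_\psi=c_\psi^\infty$.

\begin{proof}[Proof of Theorem \ref{thm:LP}]
The case $R=1$ of \eqref{eq:LP} gives $\sum_{n\leq x}|a(n)|^2\ll x$. Letting $x\to\infty$ and applying Parseval's identity to the periodic function $a^{2R}-a^R$, we get
\begin{equation}\label{eq:Parseval}
\sum_{R<q\leq2R}\ \sumstar_{h\bmod q}|g(h/q)|^2=\sum_{R<q\leq2R}\varphi(q)\sum_{\chi\bmod q}|w(\chi)|^2\ll R^{-\nu}.
\end{equation}
In particular $g$ is bounded, and $\sum_{\chi\bmod q}|w(\chi)|\ll1$.

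Next, $\sum_{n\leq x}(a(n)-g(0))\ll xR^{-\nu/2}+R^3\ll x^{1-\delta}$ for some $0<\delta<1$, on taking for $R$ a small power of $x$. So the series of $F-g(0)\zeta$ converges for $\sigma>1-\delta$. For fixed $\sigma>1-\delta/4$ and $|t|\leq T$, it differs by $O(1)$ from its partial sum of length $T^{2/\delta}$. The mean value theorem for Dirichlet polynomials now gives $\sigma_F\leq1-\delta/4$.

Fix a primitive $\psi$. By \eqref{eq:c}, the Cauchy--Schwarz inequality with weights $m^{1+\nu/4}$, the divisor bound and \eqref{eq:Parseval}, we have for all $R\geq0$
\[
\sum_d\frac{|c_\psi(d)-c_\psi^R(d)|^2}{d^{1-\nu/4}}\ll_\psi\sum_{r>R/q_\psi}r^{1+\nu/2}|w(\psi_r)|^2\ll_\psi(1+R)^{-\nu/4}.
\]
Therefore
\[
\sum_{d\leq x}|c_\psi(d)|^2\ll x^{1-\nu/4},\qquad\sum_{n\leq x}\big|\big((c_\psi-c_\psi^R)*\psi\big)(n)\big|^2\ll x^{1+\epsilon}(1+R)^{-\nu/4}.
\]
Let $\Psi$ be any finite set of primitive characters, and take $R=x^\theta$ with $0<\theta\leq\nu$. Let $w_x(\chi)=w(\chi)$ if $\chi$ has modulus at most $R$ and is not induced by a member of $\Psi$, and let $w_x(\chi)=0$ otherwise. Then
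\[
b_x=a-a^R-\sum_{\psi\in\Psi}(c_\psi-c_\psi^R)*\psi,
\]
and the estimates above show that $F$ is of type $(\Psi,\theta\nu/8,3\theta/2)$.

If no primitive character other than $\psi$ occurs, take $\Psi=\{\psi\}$. Then $w_x=0$, so $P_\psi$ and $B$ converge absolutely for $\sigma>1-\theta\nu/8$. This is (i).

Now suppose that two characters $\psi\neq\psi'$ occur. Inverting \eqref{eq:c} gives
\[
\g_\psi w(\psi_r)=\sum_{j\geq1}\overline\psi(j)\frac{c_\psi(rj)}{rj},
\]
the double series involved being absolutely convergent by \eqref{eq:Parseval}. Hence $c_\psi$, $c_{\psi'}$ and therefore $c_\psi*c_{\psi'}$ are not identically zero. If $\sigma_F<\Re s_0<1$, then $\E|P_\psi(s_0,\xi)P_{\psi'}(s_0,\xi)|^2>0$. By continuity, for a sufficiently small closed disc $K$ centred at $s_0$, the product is zero-free on $K$ with positive probability. Choose $\theta$ with $3\theta/2<\min(\Re s_0-1/2,\,1-\Theta)$, which is possible by \eqref{eq:QRH}, and shrink $K$ if necessary. Proposition \ref{prop:support}(1) and Lemma \ref{lem:limit} give (ii).

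It remains to show that (i) excludes (ii). Assume (i), and let $K=\{|s-s_0|\leq r\}$ lie in the half-plane $\sigma>\max(\Theta,1-\delta)$, with $\delta$ as in (i), and to the left of $\sigma=1$. Then $|B|\leq M$ on all vertical translates of $K$, for some $M$. If $P=0$, then $F$ is bounded on them. Otherwise Jensen's formula gives a number $J$ such that $P$, and hence $PL$, has fewer than $J$ zeros in each translate. By Rouch\'e's theorem no shift of $F$ is then within $1$ of $(M+2)((s-s_0)/r)^J$ on $K$. So $F$ is not strongly universal on $K$, nor on any disc containing it.
\end{proof}

\section{Quadratic forms}

In this section we apply Proposition \ref{prop:support} to Epstein zeta-functions. Write $Q(x)=\frac12x^{\mathsf T}Mx$ with $M$ symmetric and integral, and put $\Delta=2\det M$. Let $r_Q(n)$ be the number of representations of $n$ by $Q$, and define
\[
g(h/q)=q^{-k}\sum_{x\bmod q}e(-hQ(x)/q),\qquad A_q(n)=\sumstar_{h\bmod q}g(h/q)e(hn/q).
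\]
The standard properties of quadratic Gauss sums give, for $(h,q)=1$:
\begin{enumerate}[(G1)]
\item $g(h/q)\ll q^{-k/2}$, and $g(hb^2/q)=g(h/q)$ if $(b,q)=1$.
\item $g(h_1/q_1+h_2/q_2)=g(h_1/q_1)g(h_2/q_2)$ if $(q_1,q_2)=1$.
\item If $p\nmid\Delta$, then $g(h/p^j)$ equals $p^{-jk/2}$ for even $j$ and $\varepsilon_p^k\big(\frac{-h\Delta}{p}\big)p^{-jk/2}$ for odd $j$. Here $\varepsilon_p$ is $1$ or $i$ according as $p\equiv1$ or $3\pmod4$.
\end{enumerate}
Property (G3) uses that $k$ is odd. We also need two classical results.

\begin{lemma}\label{lem:Siegel}
There is a constant $C_Q>0$ such that
\[
r_Q(n)=C_Q\,n^{k/2-1}\mathfrak{S}(n)+r_0(n),\qquad\mathfrak{S}(n)=\prod_p\sum_{j\geq0}A_{p^j}(n),
\]
where $\sum_{n\leq x}|r_0(n)|^2\ll x^{k/2}$. For the sum of three squares $r_0=0$.
\end{lemma}

\begin{proof}
By Siegel's theorem \cite{Si}, the main term is the weighted mean of the representation numbers over the genus of $Q$, and the $r_0(n)$ are the coefficients of a cusp form of weight $k/2$. The bound is Hecke's \cite[Theorem 5.1]{I}. The genus of the sum of three squares has one class.
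\end{proof}

\begin{lemma}\label{lem:Potter}
For fixed $\sigma>(k-1)/2$ we have $\int_{1\leq|t|\leq T}|\zeta(\sigma+it;Q)|^2dt\ll T$.
\end{lemma}

\begin{proof}
We use Potter's theorem \cite{Po} (see also \cite[Chapter 2]{St}). Let $Z_1$, $Z_2$ be Dirichlet series of finite order with finitely many poles, whose coefficients up to $x$ have square sum $O(x^{b+\epsilon})$. If $Z_1(s)=h(s)Z_2(a-s)$ with $|h(s)|\asymp|t|^{c(a/2-\sigma)}$, then $Z_1$ has bounded mean square for $\sigma>\max(a/2,(b+1)/2-1/c)$. Epstein's functional equation and the standard bound $r_Q(n)\ll n^{k/2-1+\epsilon}$, applied to $Q$ and its adjoint, allow us to take $a=k/2$, $b=k-1$ and $c=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Epstein}]
Put $F(s)=C_Q^{-1}\zeta(s+k/2-1;Q)$. Its coefficients are $O(n^\epsilon)$, and $\sigma_F=1/2$ by Lemma \ref{lem:Potter}. By Lemma \ref{lem:Siegel},
\begin{equation}\label{eq:cusp}
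\sum_{n\leq x}|a(n)-\mathfrak{S}(n)|^2\ll x^{1-2\beta},
\end{equation}
where $\beta=1/2$ if $k\geq5$ or $Q$ is the sum of three squares, and $\beta=1/4$ otherwise.

We first truncate the singular series, by showing that
\begin{equation}\label{eq:tail}
\mathfrak{S}(n)=\sum_{q\leq R}A_q(n)+O(n^2R^{-1/4}).
\end{equation}
By (G1) and (G2), $A_q(n)$ is multiplicative in $q$ and is $O(q^{1-k/2})$. This suffices for $k\geq5$. For $k=3$ let $\chi_n=\big(\frac{-4\Delta n}{\cdot}\big)$, a non-principal character modulo $4\Delta n$. By (G3), $A_m(n)=\mu^2(m)\chi_n(m)/m$ when $(m,\Delta n)=1$. From $\mu^2(m)=\sum_{d^2\mid m}\mu(d)$ we get $\sum_{m\leq y}\mu^2(m)\chi_n(m)\ll ny^{1/2}$, and hence
\[
\sum_{m>y}\frac{\mu^2(m)\chi_n(m)}m\ll ny^{-1/4}\qquad(y>0).
\]
The complete series agrees with its Euler product, both being $L(1,\chi_n)/L(2,\chi_n^2)$. So the error in \eqref{eq:tail} is
\[
\ll\sum_{q_1\mid(\Delta n)^\infty}q_1^{-1/2}\,n\,(R/q_1)^{-1/4}\ll n^2R^{-1/4}.
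\]

By (G1), $w(\chi)\ll q^{-k/2}$, and $w(\chi)=0$ unless $\chi$ is real. There are $O(q^\epsilon)$ real characters modulo $q$. Since $k\geq3$, this gives
\begin{equation}\label{eq:l1}
\sum_{q\leq R}q^{1/2}\sum_{\chi\bmod q}|w(\chi)|\ll R^\epsilon.
\end{equation}

Now fix a real primitive $\psi$. Let $g_0(q)$ be the mean of $g(h/q)$ over the reduced residues $h$. By (G2), $g_0$ is multiplicative and
\begin{equation}\label{eq:factor}
w(\psi_{r_1r_2})=\psi(r_2)\,w(\psi_{r_1})\,g_0(r_2)\qquad\big(r_1\mid q_\psi^\infty,\ (r_2,q_\psi)=1\big).
\end{equation}
For $p\nmid\Delta$, (G3) shows that $g_0(p^j)$ is $p^{-jk/2}$ for even $j$ and $0$ for odd $j$. Hence $\sum_r|w(\psi_r)|r^{1-\epsilon}<\infty$. By \eqref{eq:c}, $P_\psi$ therefore converges absolutely for $\sigma>0$, so $\sum_{d\leq x}|c_\psi(d)|^2\ll x^\epsilon$. Since $G(n,\psi_r)\ll_\psi n^2$, we also have $((c_\psi-c_\psi^R)*\psi)(n)\ll n^2R^{-1/4}$.

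Take $R=x^{12}$, and define $w_x$ and $b_x$ as in the proof of Theorem \ref{thm:LP}. The last two bounds, with \eqref{eq:cusp}, \eqref{eq:tail} and \eqref{eq:l1}, show that $F$ is of type $(\{\psi,\psi'\},\beta,0)$ for any two real primitive characters. By \eqref{eq:QRH}, $\ell=\min(\beta,1-\Theta)\geq1/8$, and $\ell=1-\Theta$ when $\beta=1/2$.

In view of Proposition \ref{prop:support}(2) and Lemma \ref{lem:limit}, it remains to choose $\psi,\psi'$ and to locate the zeros of the twists of $P_\psi$ and $P_{\psi'}$. From \eqref{eq:c} and \eqref{eq:factor} we obtain
\begin{equation}\label{eq:Euler}
P_\psi(s)=\g_\psi W_\psi(s)\prod_{p\nmid q_\psi}E_p(\psi(p)p^{-s}),
\end{equation}
where
\[
W_\psi(s)=\sum_{r\mid q_\psi^\infty}w(\psi_r)r^{1-s},\qquad E_p(X)=1+\sum_{j\geq1}g_0(p^j)\big((pX)^j-(pX)^{j-1}\big).
\]
Twisting by $\xi$ replaces each $p^{-s}$ by $\xi(p)p^{-s}$. For $p\nmid\Delta$ we have
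\[
E_p(X)=\frac{1-p^{1-k}X}{1-p^{2-k}X^2},
\]
so these primes contribute an absolutely convergent, zero-free product in $\sigma>1/2$, whatever $\xi$ is. For $p\mid\Delta$ the function $E_p$ is analytic in $|X|<p^{1/2}$ by (G1), and $E_p(1/p)=1$. It thus has finitely many zeros with $|X|\leq1$. The factors with $p\mid\Delta$ can therefore vanish only on finitely many vertical lines, which do not depend on $\xi$.

For general $Q$, let $\psi$ be the trivial character, so that $W_\psi=1$. Let $\psi'$ be the Legendre symbol modulo a prime $l\nmid\Delta$. By (G3), $W_{\psi'}(s)$ is a non-zero constant times $(1-l^{2-k-2s})^{-1}$, and its twists have no zeros. We can thus take for $\Sigma_Q$ the lines just found, translated by $k/2-1$.

Finally, let $Q=x_1^2+\cdots+x_k^2$, so that $\Delta$ is a power of $2$. Take for $\psi$ and $\psi'$ the two primitive characters modulo $8$. Then no prime dividing $\Delta$ appears in the product \eqref{eq:Euler}. For even $j$ the value $g(h/2^j)$ depends only on $h$ modulo $4$, while
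\[
g(h/2^j)=2^{(1-j)k/2}e(-hk/8)\qquad(j\geq3\text{ odd}).
\]
Hence, for $j\geq3$, the number $w(\psi_{2^{j-3}})$ is $0$ if $j$ is even and $\frac14\psi(-k)\g_\psi2^{(1-j)k/2}$ if $j$ is odd. The latter is non-zero because $k$ is odd. So $W_\psi(s)$ is a non-zero constant times $(1-2^{2-k-2s})^{-1}$, and the same holds for $\psi'$. All twists of $P_\psi P_{\psi'}$ are therefore zero-free in $\sigma>1/2$, and we may take $\Sigma_Q=\emptyset$.
\end{proof}

\end{document}
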